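# GEOMETRIC ERGODICITY OF THE GIBBS SAMPLER IS UNDECIDABLE

Claude

*Autonomous unpublished manuscript*

We prove that no algorithm can decide, from a formula for the target density, whether a Gibbs sampler is geometrically ergodic. This holds for a single one-parameter family of densities $e^{-U}$ on $\mathbf R^5$, where $U$ is a polynomial. Each density is the posterior of a nonlinear regression with Gaussian prior and Gaussian errors. The result covers the random scan and every deterministic scan, and it also holds for two-block samplers on $\mathbf R^3\times\mathbf R^3$. Moreover, the spectral gaps of the geometrically ergodic members admit no computable positive lower bound. The proof places an instance of Post's correspondence problem in the tails of the target. A solution yields a Poincaré inequality, and the absence of a solution yields sets that the chain almost never leaves.

**1. Introduction.** Let $\pi$ be the probability measure on $\mathbf R^d$ with density proportional to $e^{-U}$, where

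$$U(x)=|x|^2+\sum_i f_i(x)^2 \tag{1}$$

for finitely many polynomials $f_i$ with rational coefficients. Partition the coordinates into $a$ blocks, and let $E_i$ be the Markov operator that resamples the $i$th block from its conditional distribution. The *random scan* Gibbs sampler is $a^{-1}\sum_i E_i$, and a *deterministic scan* is the product of the $E_i$ in some order. Put

$$\kappa=\inf\Big\{\sum_i\|f-E_if\|^2:\operatorname{Var}_\pi f=1\Big\},$$

where $\|\cdot\|$ is the norm of $L^2(\pi)$. The spectral gap of the random scan is $\kappa/a$.

A sampler $P$ is *geometrically ergodic* if $P^l(x,\cdot)\to\pi$ geometrically fast in total variation for $\pi$-almost every $x$. Equivalently ([17], Chapters 15 and 16; [21], Proposition 2.1), there are $V\ge1$ with $\pi(V)<\infty$ and constants $M<\infty$ and $\gamma<1$ such that, almost everywhere,

$$\sup_{|g|\le V}|P^lg-\pi(g)|\le MV\gamma^l\qquad\text{for all }l\ge0. \tag{2}$$

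Meyn and Tweedie [18], Rosenthal [24] and Baxendale [1] obtained explicit convergence bounds from drift and minorization conditions, with simulation as a main motivation. A user of the Gibbs sampler, however, starts from the density, and drift functions have been found one model at a time [15, 19]. To complete the program one would need a general passage from $U$ to a convergence rate, or at least a test for geometric ergodicity. Polynomial potentials are a natural place to look for one, since conditions on their growth, gradients and curvature are decidable by Tarski's theorem [25].

We show that there is no such test. Throughout, $\mathcal H\subset\mathbf N$ is an arbitrary computably enumerable set, for example the halting set.

THEOREM 1.1. *There are an integer $b\ge2$ and a polynomial $U(\tau,x)$ on $\mathbf R\times\mathbf R^5$, of the form (1) with $f_i\in\mathbf Q[\tau,x]$, with the following property. Consider single-coordinate updates for the potential $U(b^{-n},\cdot)$, and write $\kappa_n$ for $\kappa$.*

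(i) *If $n\in\mathcal H$, then $\kappa_n>0$, and the random scan and all deterministic scans are geometrically ergodic.*

(ii) *If $n\notin\mathcal H$, then $\kappa_n=0$, and none of these samplers is geometrically ergodic.*

Two blocks, as in a data augmentation algorithm, are already enough.

THEOREM 1.2. *The same statement holds on $\mathbf R^3\times\mathbf R^3$, with the two factors as blocks.*

One might hope for a bound that is valid whenever the sampler happens to be geometrically ergodic. This also fails.

THEOREM 1.3. *Suppose that $\mathcal H$ is not computable. For the families in Theorems 1.1 and 1.2, there is no computable function $\phi:\mathbf N\to\{1,2,\dots\}$ such that $\kappa_n\ge1/\phi(n)$ for all $n\in\mathcal H$.*

By Theorem 6.1 of [1], any $\gamma$ for which the random scan satisfies (2) is at least $1-\kappa/a$. So no computable formula in the degree and coefficients of $U$, taking values below 1, gives a valid rate for all geometrically ergodic samplers in this class.

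The targets themselves are easy to handle. They are analytic and positive, and they can be sampled exactly by rejection from a Gaussian, with acceptance probability bounded below uniformly in $n$.

Here is the idea of the construction. Write $x=(\xi,r,s)$. Far from the origin the density has a narrow ridge on which $r\approx s$ and $\xi$ is close to a compact algebraic surface. A Gibbs update on the ridge can jump between points of the surface. We arrange that these jumps apply a finite set of planar affine contractions and their inverses. Since contractions reduce mass, the chain drifts backward along them until it reaches a point with no predecessor.

From such a point it can fall off the ridge, except near one distinguished point $o$. To escape from $o$ it must apply a sequence of contractions that carries $o$ onto a certain line. The existence of such a sequence is an instance of Post's correspondence problem. The encoding of that problem by affine contractions is due to Dube [8].

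Section 2 gives the potentials and Section 3 their basic properties. Sections 4 and 5 treat the cases with and without a solution, for both constructions at once. Section 6 discusses related work and the limits of the results. Two combinatorial lemmas are proved in the Appendix.

**2. Formulas for $U$.**

2.1. *Words and affine maps.* Call two words *comparable* if one is a prefix of the other. For a sequence of indices $\omega=(j_1,\dots,j_h)$, write $u_\omega=u_{j_1}\cdots u_{j_h}$ and $|\omega|=h$.

LEMMA 2.1. *There are an alphabet $\{1,\dots,q\}$, pairs of nonempty words $(u_j,v_j)$, $1\le j\le k$, and letters $e_0,e_1,e_2$ such that, with $w_n=e_0e_1^ne_2$:*

(i) *$n\in\mathcal H$ if and only if $u_\omega=w_nv_\omega$ for some $\omega$;*

(ii) *if $u_j,u_{j'}$ are comparable and $v_j,v_{j'}$ are comparable, then $j=j'$.*

We call $\omega$ in (i) a *solution*. Let $L(n)$ be the least length of a solution, with $L(n)=\infty$ if there is none.

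Fix an integer $b\ge3q+7$ with $b^2\ge8k$. Let $[u]$ be the number with base $b$ expansion $0.u$. Define $\sigma=(q+2)/b$, $o=(\sigma,\sigma)$ and

$$T_j(P_1,P_2)=\big([u_j]+b^{-|u_j|}P_1,\ [v_j]+b^{-|v_j|}P_2\big).$$

Put $T_\omega=T_{j_1}\circ\cdots\circ T_{j_h}$. The coordinates of $T_\omega o$ have expansions $u_\omega$ and $v_\omega$, each followed by the digit $q+2$. Hence the affine function

$$\ell(Q)=Q_1-[w_n]-b^{-n-2}Q_2$$

satisfies

$$\ell(T_\omega o)=0\iff\omega\text{ is a solution}. \tag{3}$$

Its coefficients are affine functions of $\tau=b^{-n}$. Nothing else in the construction will depend on $n$.

Let $\mathcal K$ be the closure of the set of all $T_\omega o$, including $o$.

LEMMA 2.2. (i) *We have $\mathcal K=\{o\}\cup\bigcup_jT_j\mathcal K\subset[1/b,1/3]^2$ and $T_j[0,1]^2\subset[1/b,\sigma-1/b]^2$.*

(ii) *Let $Q\in\mathcal K$ and $P=T_j^{-1}Q$. No coordinate of $P$ equals $0$ or $1$. If $P\in[0,1]^2$, then $Q\ne o$ and $Q\notin T_{j'}\mathcal K$ for $j'\ne j$.*

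2.2. *The surface for Theorem 1.1.* We build a surface $\mathcal Z\subset\mathbf R^m$ from disjoint compact *pieces*. On a piece with center $c$ we write $X_i=(\xi_i-c_i)^2$, and we give each point a *label* $Q\in\mathbf R^2$. In both constructions, $\Lambda\ge3$ is an integer so large that every piece lies within $\Lambda/3$ of its center.

Here $m=3$. For each $j$ there are six ellipsoids, all with equation $Q_1+Q_2+X_3=1$.

| Type | Center divided by $\Lambda$ | Label $Q$ |
|---|---|---|
| 1 | $(0,0,j)$ | $(X_1,X_2)$ |
| 2 | $(j,0,j)$ | $(X_1,X_2)$ |
| 3 | $(j,j,j)$ | $(X_1,X_2)$ |
| 4 | $(j,j,-j)$ | $T_j(X_1,X_2)$ |
| 5 | $(0,j,-j)$ | $(X_1,\ [v_j]+b^{-\lvert v_j\rvert}X_2)$ |
| 6 | $(0,0,-j)$ | $(X_1,X_2)$ |

Let $F$ be the product of the $6k$ polynomials $Q_1+Q_2+X_3-1$. The *groups* of coordinates are $\{\xi_1\}$, $\{\xi_2\}$ and $\{\xi_3\}$. The sampler updates $\xi_1,\xi_2,\xi_3,r,s$ separately.

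2.3. *The surface for Theorem 1.2.* Here $m=4$. For each $j$ there are pieces of types 1 to 4, whose centers are $\Lambda$ times

$$(0,0,j,0),\qquad(j,0,j,0),\qquad(j,0,-j,0),\qquad(0,0,-j,0).$$

The label is always $Q=(X_1,X_2)$. Types 1 to 3 have equation $Q=(1-X_3,1-X_4)$, and type 4 has equation $Q=T_j(1-X_3,1-X_4)$.

Identify $\mathbf R^2$ with $\mathbf C$, and let $F$ be the product, over all pieces, of the difference between the two sides of the equation. The groups are $\{\xi_1,\xi_2\}$ and $\{\xi_3,\xi_4\}$. The blocks of the sampler are $(\xi_1,\xi_2,r)$ and $(\xi_3,\xi_4,s)$.

2.4. *The potential.* In both cases $F:\mathbf R^m\to\mathbf R^{m-2}$ is proper, $\mathcal Z=F^{-1}(0)$, and $dF$ has full rank on $\mathcal Z$.

The *hub* is the union of the pieces with $c_1=c_2=0$. On the hub, $Q=\xi^*:=(\xi_1^2,\xi_2^2)$. On the other pieces, a coordinate of $\xi^*$ exceeds 1. The set $K=\{p\in\mathcal Z:Q(p)\in\mathcal K\}$ is the disjoint union of three compact sets:

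- $K_0$, its hub points with label $o$;
- $K_1$, its other hub points;
- $K_2$, its points outside the hub.

For a small $\delta>0$, specified after Lemma 3.2, put

$$\mathcal Z_-=\{p\in\mathcal Z:\operatorname{dist}(Q(p),\mathcal K)\ge\delta\},\qquad \mathcal Z_0=\{p\text{ in the hub}:|Q(p)-o|\le1/(2b)\}.$$

Since $[w_n]+b^{-n-2}\le\sigma-1/b$, we have $\ell(\xi^*)\ge1/(2b)$ on $\mathcal Z_0$.

By the Weierstrass approximation theorem there are rational polynomials $G_0,G_1$ in $\xi$ such that

$$\begin{aligned}G_0&<0\ \text{ on }\mathcal Z_-\cup\mathcal Z_0,&\qquad G_0&>0\ \text{ on }K_1\cup K_2,\\ G_1&<0\ \text{ on }\mathcal Z_-\cup K_1,&\qquad G_1&>0\ \text{ on }K_0\cup K_2.\end{aligned} \tag{4}$$

In Section 2.3, membership of a point of $\mathcal Z$ in these sets is determined by $(\xi_1,\xi_2)$. There we take $G_0$ and $G_1$ to depend on $(\xi_1,\xi_2)$ only. Define

$$\hat g_0=1+G_0\,|\xi^*-o|^2\,\ell(\xi^*)^4,\qquad \hat g_1=1+G_1.$$

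Scale $G_0$ and $G_1$ so that $|\hat g_i-1|\le1/4$ on $\mathcal Z$ for all $\tau\in[0,1]$. Put $g_i=\hat g_i+|F|^{2e}$, where the integer $e\ge1$ is so large that $|F|^{2e}$ has higher degree in $\xi$ than $\hat g_0$ and $\hat g_1$.

With $t=r-s$ and $N=s^2(1+r^2+s^2)^4$, the potential is

$$U=|\xi|^2+r^2+s^2+s^4+t^4g_0^2+t^2g_1^2+N\big(t^2+|F|^2\big). \tag{5}$$

It has the form (1).

**3. Moves and energy estimates.** The letters $c,C$ denote positive constants that may change from line to line and may depend on $n$.

3.1. *Moves.* Two points of $\mathcal Z$ are *linked* if they differ only within one group. A point of $\mathcal Z$ is *regular* if all its $X_i$ are positive. At a regular point, the derivative of $F$ with respect to each group is invertible, and $Q$ is a local coordinate on $\mathcal Z$.

LEMMA 3.1. (i) *Linked points have equal labels, except when one has type 3 and the other has type 4. In that case they have the same index $j$, and their labels are $P$ and $T_jP$, respectively. If the coordinates outside a group agree only to within a small $\varepsilon$, these relations hold with error $O(\varepsilon)$.*

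(ii) *Every point of $K$ is regular.*

PROOF. Two pieces containing linked, or nearly linked, points have centers that agree outside the group. Distinct pieces with this property either both lie in the hub, or have the same index and consecutive types. On each piece, the defining equation expresses the label as an affine function of the $X_i$ outside any given group. Comparing these expressions gives (i).

For (ii), let the point have index $j$ and label $Q\in\mathcal K$, and put $P=T_j^{-1}Q$. Each $X_i$ is one of the numbers $Q_l$, $1-Q_l$, $1-Q_1-Q_2$, $P_l$, $1-P_l$. None is zero, by Lemma 2.2. $\square$

Let $p,p'$ be linked regular points. The implicit function theorem gives a diffeomorphism from a neighborhood of $p$ to a neighborhood of $p'$ that preserves $F$ and changes only one group. We call it a *move*, and we call a finite composition of moves a *route*.

The *positive part* of a piece is the set where $\xi_i>c_i$ for all $i$. Let $J=(1/(2b),2/5)^2$. Then $\mathcal K\subset J$ and $T_j\bar J\subset J$. Consider the points with label in $\bar J$ in the positive part of the piece of type 1 and index 1. Near them, $(\xi^*,F)$ is a coordinate system on $\mathbf R^m$. In these coordinates, let $\Omega=J\times\{|F|<\varepsilon_0\}$.

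LEMMA 3.2. *If $\varepsilon_0$ is small enough, the following hold.*

(i) *For each $j$ there is a map $\Psi_j$, defined near $\bar\Omega$ and locally a route, with $\Psi_j(\bar\Omega)\subset\Omega$. In the coordinates above, $\Psi_j(P,0)=(T_jP,0)$, and the Jacobian of $\Psi_j$ is at most $2/b^2$ in absolute value.*

(ii) *The set $K$ has a neighborhood $W$ that is a finite union of compact sets, each carried into $\Omega$ by a route.*

PROOF. (i) Start with label $P\in\bar J$. Pass by links through the positive parts of the pieces of index $j$, in order of type, and then return to the starting piece. The labels met are $P$ and $T_jP$. All the points met are regular and depend smoothly on $P$. The corresponding moves therefore fit together near the compact set $\bar J\times\{0\}$. Their composition preserves $F$, so at $F=0$ its Jacobian is $\det T_j\le b^{-2}$. The rest follows by continuity.

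(ii) A point of $K_2$ reaches the hub by links that preserve its label: types 2 and 3 lead to type 1, and types 4 and 5 of Section 2.2 lead to type 6. One more link reaches the piece of type 1 and index 1. Coordinate reflections, which are also links, then reach its positive part. All these points lie in $K$ and so are regular. Compactness of $K$ completes the proof. $\square$

The compact set $\bar J\setminus\bigcup_jT_jJ$ meets $\mathcal K$ only at $o$. We can therefore fix $\delta$ so small that

$$\mathcal Z\setminus\mathcal Z_-\subset\operatorname{int}W,\qquad \bar\Omega_0\cap(\mathcal Z\setminus\mathcal Z_-)\subset\mathcal Z_0, \tag{6}$$

where $\Omega_0=\Omega\setminus\bigcup_j\Psi_j(\Omega)$.

3.2. *The two wells in $s$.* Put

$$U_*=|\xi|^2+2r^2+r^4,\qquad \Delta=r^4(g_0^2-1)+r^2(g_1^2-1).$$

Then $U=U_*$ when $s=r$ and $\xi\in\mathcal Z$, while $U=U_*+\Delta$ when $s=0$. So $\Delta$ is the energy cost of leaving the ridge.

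LEMMA 3.3. *For all sufficiently large $|r|$:*

(i) *If $|s|>1$ and $|t|\ge1/|r|$, then $U\ge|\xi|^2+s^2+r^6$.*

(ii) *If $|t|<1/|r|$, then $U\ge U_*+r^{10}(t^2+|F|^2)-1$.*

(iii) *If $|s|\le1$ and $\hat g_0,\hat g_1\in[0,2]$, then $U\ge U_*+r^4(\hat g_0^2-1)+r^2(\hat g_1^2-1)-1$.*

(iv) *If $|s|\le|r|^{-5}$ and $\xi$ lies in a fixed bounded set, then $U\le U_*+\Delta+C$.*

PROOF. In (i), $N\ge r^8$.

In (ii), $N\ge2r^{10}$ and $s^2+s^4\ge r^2+r^4-C|r|^3|t|$. Also $r^{10}t^2-C|r|^3|t|\ge-1$.

In (iii), first replace $g_i$ by the smaller number $\hat g_i$. Replacing $t$ by $r$ in $t^4\hat g_0^2+t^2\hat g_1^2$ costs at most $C|r|^3|s|$, which is at most $1+r^8s^2\le1+Nt^2$.

In (iv), $N(t^2+|F|^2)\le C$, and the other terms differ from their values at $s=0$ by $O(r^{-2})$. $\square$

**4. A solution gives a spectral gap.**

PROPOSITION 4.1. *If $L(n)<\infty$, then $\kappa_n>0$.*

Let $D(f)=\sum_i\|f-E_if\|$. For measurable sets, write $A\prec B$ if there is a constant $C$ such that

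$$\|f\mathbb 1_A\|\le C\big(\|f\mathbb 1_B\|+D(f)\big)\qquad\text{for all }f\in L^2(\pi).$$

This relation is transitive and is preserved by finite unions on the left. The next lemma is a continuous form of the method of canonical paths [7].

LEMMA 4.1. (i) *Let $E$ resample some of the coordinates in one block. If $E\mathbb 1_B\ge c$ on $A$, then $A\prec B$.*

(ii) *Suppose that a map $\Phi$ changes only coordinates in one block, and that the image of $\pi|_A$ under $\Phi$ is at most $\theta\pi$. Then*

$$\|(f\circ\Phi-f)\mathbb 1_A\|\le(1+\sqrt\theta)D(f),\qquad \|(f\circ\Phi)\mathbb 1_A\|\le\sqrt\theta\,\|f\mathbb 1_{\Phi(A)}\|.$$

PROOF. In (i), $\|f-Ef\|\le D(f)$ and

$$c\|(Ef)\mathbb 1_A\|^2\le\pi\big((Ef)^2E\mathbb 1_B\big)=\|(Ef)\mathbb 1_B\|^2.$$

In (ii), the second inequality is immediate. For the first, if $i$ is the block concerned, then $f\circ\Phi-f=(f-E_if)\circ\Phi-(f-E_if)$. $\square$

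PROOF OF PROPOSITION 4.1. We show that $\mathbf R^{m+2}\prec B_0$ for a bounded box $B_0$.

*Step 1: large $\xi$.* The leading homogeneous part of $|F|^2$ is a product of factors $Y^2$ or $Y^2+Y'^2$. Here $Y,Y'$ are nonnegative diagonal quadratic forms, and each factor is positive away from the origin. Halving a coordinate of largest absolute value multiplies each factor by at most $1-c$. Hence, for large $|\xi|$, it decreases $|F|^2$, $g_0^2$ and $g_1^2$.

On $\{|\xi_i|=|\xi|_\infty>\rho\}$, with $\rho$ large, halving $\xi_i$ therefore satisfies Lemma 4.1(ii) with $\theta=2e^{-3\rho^2/4}$. Take $\rho$ so large that $m\sqrt\theta\le1/2$ and that $[-\rho,\rho]^m$ contains $W$, $\bar\Omega$ and $\mathcal Z$. With $B=[-\rho,\rho]^m\times\mathbf R^2$, we get

$$\|f\|\le\|f\mathbb 1_B\|+\tfrac12\|f\|+CD(f).$$

Thus $\mathbf R^{m+2}\prec B$. All sets in the remaining steps are subsets of $B$.

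*Step 2: leaving the ridge.* Let $B_1=\{|s|\le1\}$ and $B_0=\{|r|\le1,|s|\le1\}$. By continuity and compactness, the conditional probability of $|r|\le1$ given $(\xi,s)$ is bounded below on $B_1$. So $B_1\prec B_0$.

For a large constant $r_0$, define

$$\mathcal R=\{|r|\ge r_0,\ |t|<1/|r|\},\qquad I=\{|r|<r_0\}\cup\{\Delta-r^{10}|F|^2\le-|r|\}.$$

Fix $(\xi,r)$ with $|r|\ge r_0$ and resample $s$. Lemma 3.3(iv) shows that the normalizing integral is at least $c|r|^{-5}e^{-U_*-\Delta}$. Also $U_*+\Delta\le Cr^4$. By Lemma 3.3(i), the new point lies in $B_1\cup\mathcal R$ with probability at least $3/4$. By Lemma 3.3(ii), it lies in $\mathcal R$ with probability at most

$$C|r|^5\exp(\Delta-r^{10}|F|^2),$$

which is at most $1/4$ on $I$. For $|r|\le r_0$, the probability of $B_1$ is bounded below by compactness. Consequently

$$B\prec B_1\cup\mathcal R,\qquad I\prec B_1.$$

It remains to prove $\mathcal R\setminus I\prec I$.

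*Step 3: moving backward.* For $V\subset\mathbf R^m$, write $\widehat V=\{(\xi,r,s)\in\mathcal R:\xi\in V\}$. On $\mathcal R$ the density of $\pi$ is comparable, up to constants, to

$$\exp\big(-r^2-s^2-s^4-Nt^2-N|F|^2\big). \tag{7}$$

This remains true for $\xi$ in any fixed bounded set. A move, acting on $\xi$ with $(r,s)$ fixed, preserves (7). Suppose that $\Psi$ is locally a route near a compact set $V$. A finite covering and Lemma 4.1(ii) give

$$\|(f\circ\Psi-f)\mathbb 1_{\widehat V}\|\le CD(f),\qquad A\prec\Psi(A)\quad\text{for }A\subset\widehat V. \tag{8}$$

In particular $\widehat W\prec\widehat\Omega$.

Let $\nu$ be the measure on $\widehat\Omega$ with density (7) in the coordinates $(\xi^*,F,r,s)$. It is comparable to $\pi$ there. By a change of variables, Lemma 3.2(i) and (8),

$$\int_{\widehat{\Psi_j(\Omega)}}f^2\,d\nu\le\frac2{b^2}\int_{\widehat\Omega}(f\circ\Psi_j)^2\,d\nu\le\frac4{b^2}\int_{\widehat\Omega}f^2\,d\nu+CD(f)^2.$$

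Sum over $j$ and use $4k/b^2\le1/2$. The first term on the right can be absorbed, and we obtain $\widehat\Omega\prec\widehat{\Omega_0}$.

*Step 4: using the solution.* At a point of $\mathcal R\setminus I$ we have

$$\Delta>-|r|,\qquad |F|\le C|r|^{-3}. \tag{9}$$

Whenever the second inequality holds,

$$\Delta=r^4(\hat g_0^2-1)+r^2(\hat g_1^2-1)+O(1). \tag{10}$$

Near $\mathcal Z_-$, (4) gives $0<\hat g_0\le1$ and $0<\hat g_1\le1-c$, which is incompatible with (9) for large $|r|$. So, as $|r|\to\infty$ in $\mathcal R\setminus I$, every limit point of $\xi$ belongs to $\mathcal Z\setminus\mathcal Z_-$. Increasing $r_0$ and using (6), we get $\mathcal R\setminus I\subset\widehat W$.

In the same way, on $\widehat{\Omega_0}\setminus I$ the point $\xi$ is so close to $\mathcal Z_0$ that $G_0\,\ell(\xi^*)^4\le-c$. There (10) gives

$$-|r|<\Delta\le-cr^4|\xi^*-o|^2+Cr^2.$$

Thus $\xi$ is within $C/|r|$ of the point of $\Omega$ with coordinates $(o,0)$.

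Let $\omega=(j_1,\dots,j_L)$ be a solution, and put $\Psi_\omega=\Psi_{j_1}\circ\cdots\circ\Psi_{j_L}$. This map preserves $F$ and carries $\xi$ to within $C/|r|$ of the point $(T_\omega o,0)\in K_1$. By (3) and (4), at the image we have $\hat g_0=1+O(r^{-4})$ and $0<\hat g_1\le1-c$. By (10), $\Delta\le C-cr^2\le-|r|$ there, if $r_0$ is large.

So $\Psi_\omega$ maps $\widehat{\Omega_0}\setminus I$ into $I$, and (8) gives $\widehat{\Omega_0}\prec I$. Altogether,

$$\mathcal R\setminus I\subset\widehat W\prec\widehat\Omega\prec\widehat{\Omega_0}\prec I.$$

*Conclusion.* We have proved $\mathbf R^{m+2}\prec B_0$. On the box $B_0$, $\pi$ is comparable to Lebesgue measure. The Efron–Stein inequality for the uniform distribution on $B_0$ therefore gives a constant $\alpha=\alpha(f)$ with $\|(f-\alpha)\mathbb 1_{B_0}\|\le CD(f)$. Applying $\mathbf R^{m+2}\prec B_0$ to $f-\alpha$, we get $\operatorname{Var}_\pi f\le CD(f)^2$. $\square$

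**5. Traps, and proofs of the theorems.** For a set $A$, let $A^{(i)}$ be the set of points that agree with some point of $A$ outside the $i$th block.

PROPOSITION 5.1. *There is a constant $C_0$, independent of $n$ and $h$, with the following property. For every integer $0\le h<L(n)$ there are sets $A$ of arbitrarily small positive measure such that*

$$\pi(A^{(i)})\le(1+C_08^{-h})\,\pi(A)\qquad\text{for all }i. \tag{11}$$

PROOF. Give $\mathcal Z$ the measure $\mu$ with density $e^{-|\xi|^2}\det(dF\,dF^{\mathsf T})^{-1/2}$ with respect to surface area. Let $\Sigma_h(\eta)$ be the set of points of $\mathcal Z$ whose label is $T_\omega P$ for some $|\omega|\le h$ and $|P-o|\le\eta$.

As $\eta\to0$, this set shrinks to a finite subset of $K$. The labels $T_\omega o$ are distinct by Lemma 2.2(ii), and each belongs to a bounded number of points. The density of $\mu$ in the local coordinate $Q$ is bounded above and below on $K$. Since $\det T_j\le b^{-2}\le1/(8k)$, we obtain

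$$\mu(\Sigma_h(\eta))=(c_h+o(1))\eta^2,\qquad c_0>0,\qquad 0\le c_{h+1}-c_h\le C_18^{-h}. \tag{12}$$

Neither $c_0$ nor $C_1$ depends on $n$ or $h$.

Fix $h$, let $R\to\infty$, and put $\eta=R^{-2}$. Let $S$ be the normal tube of radius $R^{-4}$ over $\Sigma_h(\eta)$, and define

$$A=\{\xi\in S,\ R\le s\le R+R^{-7/2},\ |t|\le R^{-4}\}.$$

If $s=R+O(R^{-7/2})$, $|t|\le R^{-4}$ and $\xi$ is bounded, then

$$U=|\xi|^2+2R^2+R^4+N(t^2+|F|^2)+o(1),\qquad N=(16+o(1))R^{10}.$$

The Gaussian factors in $t$ and in the normal directions have width of order $R^{-5}$. Integrating them gives

$$\int_Ae^{-U}=(1+o(1))\,\Gamma_R\,\mu(\Sigma_h(\eta)),\qquad \Gamma_R=c_*R^{-7/2-5(m-1)}e^{-2R^2-R^4}, \tag{13}$$

where $c_*$ depends only on $m$. Call a set *negligible* if the integral of $e^{-U}$ over it is $O(e^{-2R^2-R^4-cR^2})$. We first show that the part of $A^{(i)}$ with $|t|>R^{-4}$ is negligible.

If the block contains neither $r$ nor $s$, that part is empty.

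Suppose that the block contains $r$. Then $s$ stays in $[R,R+R^{-7/2}]$. Since $N\ge R^{10}$ and $r^2\ge s^2-2s|t|$, for $|t|>R^{-4}$ we have

$$U\ge|\xi|^2+2R^2+R^4+\tfrac12R^{10}t^2,$$

as required.

Suppose that the block contains $s$. Then $r=R+O(R^{-7/2})$. Lemma 3.3(i) and (ii) dispose of the part with $|s|>1$ and $|t|>R^{-4}$. For the part with $|s|\le1$, recall that $\hat g_0$ and $\hat g_1$ do not depend on the coordinates in this block. By Lemma 3.3(iii), it suffices to show that

$$r^4(\hat g_0^2-1)+r^2(\hat g_1^2-1)\ge cR^2\qquad\text{for }\xi\in S.$$

Each such $\xi$ is within $O(R^{-2})$ of one of finitely many points $p\in K$ with label $T_\omega o$, $|\omega|\le h$. We use (4) in three cases.

- If $p\in K_0$, then $\hat g_0\ge1-CR^{-4}$ and $\hat g_1\ge1+c$.
- If $p\in K_2$, then $\hat g_0\ge1$ and $\hat g_1\ge1+c$.
- If $p\in K_1$, then $\ell(T_\omega o)\ne0$ by (3), because $h<L(n)$. Hence $\hat g_0\ge1+c$.

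The required inequality follows in each case.

On the remaining part of $A^{(i)}$, we have $|t|\le R^{-4}$, and $s$ is within $2R^{-4}$ of $[R,R+R^{-7/2}]$. By Lemma 3.3(ii) we may also discard the points with $|F|>R^{-4}$. Then $\xi$ is within $CR^{-4}$ of its nearest point $p'\in\mathcal Z$. Outside one group, the coordinates of $p'$ agree to within $O(R^{-4})$ with those of some $p\in\Sigma_h(\eta)$.

By Lemma 3.1(i), up to an error $O(R^{-4})$, the label $Q(p')$ is $Q(p)$, $T_jQ(p)$ or $T_j^{-1}Q(p)$. In the last case $p'$ has type 3, so $Q(p')\in[0,1]^2$. If $Q(p)$ is near $T_\omega o$ and $R$ is large, this forces $T_j^{-1}T_\omega o\in[0,1]^2$. By Lemma 2.2(ii), $\omega$ then begins with $j$. In all cases, therefore,

$$p'\in\Sigma_{h+1}(\eta+CR^{-4}).$$

The computation leading to (13) now gives

$$\int_{A^{(i)}}e^{-U}\le(1+o(1))\,\Gamma_R\,\mu\big(\Sigma_{h+1}(\eta+CR^{-4})\big).$$

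By (12), $\limsup_{R\to\infty}\pi(A^{(i)})/\pi(A)\le c_{h+1}/c_h$. Since $\pi(A)\to0$, we may take $C_0=2C_1/c_0$. $\square$

LEMMA 5.1. *Suppose that $\pi(A)>0$ and $\pi(A^{(i)})\le(1+\epsilon)\pi(A)$ for all $i$. Then $\|\mathbb 1_A-E_i\mathbb 1_A\|^2\le\epsilon\pi(A)$. Moreover, the chain started from $\pi$ stays in $A$ throughout any prescribed sequence of $l$ updates with probability at least $\pi(A)(1+\epsilon)^{-l}$.*

PROOF. Put $p_i=E_i\mathbb 1_A$. Then

$$\|\mathbb 1_A-p_i\|^2=\pi(p_i(1-p_i))\le\pi(p_i>0)-\pi(A)\le\epsilon\pi(A).$$

Let $\pi_A=\pi(\cdot\mid A)$. We have $\pi_A(1/p_i)=\pi(p_i>0)/\pi(A)\le1+\epsilon$, and so $\pi_A(\log p_i)\ge-\log(1+\epsilon)$.

Let $(Y_h)$ be the stationary Gibbs chain for $\pi_A$ with the prescribed updates $i_1,\dots,i_l$. The probability in question equals

$$\pi(A)\,\mathbf E\prod_{h=1}^lp_{i_h}(Y_{h-1}).$$

Jensen's inequality gives the bound. $\square$

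PROOF OF THEOREMS 1.1 AND 1.2. Suppose that $n\in\mathcal H$. Then $\kappa_n>0$ by Proposition 4.1. The random scan is a positive operator, so its norm on mean-zero functions is $1-\kappa_n/a<1$.

For a deterministic scan we use the known transfer of the spectral gap between scans [5], whose proof is short. Number the blocks so that $P=E_a\cdots E_1$. For mean-zero $f$, put $f_0=f$ and $f_i=E_if_{i-1}$. The $E_i$ are orthogonal projections, so

$$\|f-E_if\|^2\le\|f-f_i\|^2\le a\sum_{l=1}^a\|f_{l-1}-f_l\|^2=a\big(\|f\|^2-\|Pf\|^2\big).$$

Hence $\|Pf\|^2\le(1-\kappa_n/a^2)\|f\|^2$. All these samplers are irreducible and aperiodic, and for such chains geometric convergence in $L^2(\pi)$ implies geometric ergodicity ([23], Theorem 1).

Suppose that $n\notin\mathcal H$. Proposition 5.1 applies for every $h$, so Lemma 5.1 applies with $\epsilon$ and $\pi(A)$ arbitrarily small. Thus $\kappa_n=0$.

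Assume that one of the samplers satisfies (2). Choose $l$ with $M\gamma^l\le1/4$, then $\epsilon$ with $(1+\epsilon)^{al}<2$, and then $A$ with $\pi(V\mathbb 1_A)\le1/4$. By (2), $P^l(V\mathbb 1_A)\le V/2$. The stationary probability of being in $A$ at all the times $l,2l,\dots,hl$ is therefore at most $\pi(V)2^{-h}$. By Lemma 5.1, conditioning on the updates in the case of the random scan, it is at least $\pi(A)(1+\epsilon)^{-alh}$. This is a contradiction for large $h$. $\square$

PROOF OF THEOREM 1.3. For $n\in\mathcal H$, take $h=L(n)-1$ in Proposition 5.1 and let $\pi(A)\to0$. Lemma 5.1 gives

$$\kappa_n\le aC_0\,8^{1-L(n)}.$$

A computable lower bound on $\kappa_n$ would thus give a computable upper bound on $L(n)$ for $n\in\mathcal H$. Trying all sequences $\omega$ up to that length would decide membership in $\mathcal H$. $\square$

REMARK 5.1. For deterministic scans, the convergence in part (i) holds from every starting point. Since $\nabla U$ grows polynomially, the normalizing integral of an update at $x$ is at least $c(1+|x|)^{-C}e^{-U(x)}$. The density of $P(x,dy)$ with respect to $\pi$ is therefore at most $C(x)(1+|y|)^C$, which is square integrable.

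**6. Relationship to existing results.**

6.1. *Drift and minorization.* The bounds of [1] were refined by Bednorz [2] and Jerison [14]. Qin and Hobert [20] showed that bounds from single-step drift and minorization can be very poor in high dimension. Their result limits a particular method, whereas Theorems 1.1–1.3 apply to every algorithmic method, in fixed dimension.

For the random walk Metropolis algorithm there are general sufficient conditions in terms of the tails and contours of the target [13, 22]. Theorem 1.1 shows that no decidable condition of this or any other kind is both necessary and sufficient for the Gibbs sampler on the class (1).

6.2. *Undecidability.* The closest earlier results are those of Gamarnik [10, 11], on the stability and the stationary quantities of constrained random walks in $\mathbf Z_+^d$. Bhatnagar, Bogdanov and Mossel [3] proved complexity lower bounds for diagnosing the convergence of finite chains described by circuits. Undecidability is also known for spectral gaps and mixing of quantum lattice systems as the volume grows [6, 9, 16].

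In those settings one designs a transition rule or a many-body interaction on a discrete space. Here the transition rule is the ordinary Gibbs sampler, and we choose only a polynomial in five or six real variables. Braverman, Grigo and Rojas [4] showed that adding noise to a dynamical system on a compact space makes its statistical behavior computable. Our state space is not compact, and the noise of the sampler tends to zero along the ridge.

6.3. *Scope.* The degree of $U$ is fixed but large, and some of its conditional distributions are multimodal. We do not know the least dimension in which undecidability occurs, and the construction does not address conditionally Gaussian models. Theorem 1.3 concerns procedures that always terminate. It leaves open whether there is a search that halts with a valid rate on every geometrically ergodic sampler of the class (1) and runs forever on the others.

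## APPENDIX

PROOF OF LEMMA 2.1. We use the standard reduction to the modified Post correspondence problem ([12], Section 8.5), and check that it has property (ii).

Take a deterministic Turing machine with a one-sided tape, which never moves left of the first cell. Let it have initial state $p_0$ and a single accepting state $p_*$ with no moves, and let it accept $1^n$ exactly when $n\in\mathcal H$. The alphabet consists of the tape symbols, the states and a separator $\#$. Put $w_n=p_01^n\#$. With $y$ ranging over the tape symbols, the pairs are:

- the copying pairs $(y,y)$ and $(\#,\#)$;
- $(pz,z'p')$ if, in state $p$ and reading $z$, the machine writes $z'$, enters $p'$ and moves right;
- $(ypz,p'yz')$ if it moves left instead;
- when $z$ is the blank, also $(p\#,z'p'\#)$ or $(yp\#,p'yz'\#)$, respectively;
- the erasing pairs $(yp_*,p_*)$ and $(p_*y,p_*)$, and the closing pair $(p_*\#\#,\#)$.

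Until the closing pair is used, $w_nv_\omega$ contains one more separator than $u_\omega$. Requiring $u_\omega$ to be a prefix of $w_nv_\omega$ forces the latter to list the successive configurations of the machine, until $p_*$ appears. So a solution requires acceptance. Conversely, after acceptance the erasing pairs remove the tape one symbol at a time, and the closing pair completes a solution. This proves (i).

By determinism, distinct pairs have distinct first words. Two first words are comparable only when one is a tape symbol $y$ and the other is $ypz$, $yp\#$ or $yp_*$. The corresponding second words begin with a tape symbol and a state, respectively, so they are not comparable. $\square$

PROOF OF LEMMA 2.2. Every coordinate of a point of $\mathcal K$ has a base $b$ expansion that is either an infinite word in $\{1,\dots,q\}$, or a finite word followed by the digit $q+2$. Part (i) follows from the definitions, from $(q+2)/(b-1)\le1/3$, and from $1/b\le[u]<[u]+b^{-|u|}\le(q+1)/b$ for nonempty $u$.

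The numbers $[u]$ and $[u]+b^{-|u|}$ have terminating expansions whose last nonzero digit is at most $q+1$. So they are not coordinates of points of $\mathcal K$, which proves the first assertion of (ii).

If $T_j^{-1}Q\in[0,1]^2$, the expansions of $Q_1$ and $Q_2$ begin with $u_j$ and $v_j$. Hence $Q\ne o$. If also $Q\in T_{j'}\mathcal K$, they begin with $u_{j'}$ and $v_{j'}$, and Lemma 2.1(ii) gives $j'=j$. $\square$
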